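\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\In}{\mathtt{in}}
\newcommand{\Out}{\mathtt{out}}
\newcommand{\test}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Msg}{\mathcal{M}}
\newcommand{\Prof}{\mathcal{S}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Deps}{\mathrm{Deps}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\num}[1]{\underline{#1}}

\title{An optimal reduced semantics for trace equivalence\\ without determinism}
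\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tools that decide trace equivalence of security protocols have to explore many redundant interleavings. Baelde, Delaune and Hirschi removed such redundancies for simple processes and for action-deterministic ones, and asked whether determinism can be dispensed with. We give a compressed and a reduced semantics for arbitrary processes, with shared channels, private channels and choice, and we prove that both induce exactly trace equivalence. Both are optimal: no selection based on the same causal information keeps fewer interleavings. This information can be acquired lazily. One interleaving per permutation class is then enough whenever matching executions preserve causality, and a round that takes $k$ other causal orders into account tests at most $\binom{k}{\lfloor k/2\rfloor}$ per class. Some loss is unavoidable: we exhibit instances on which even an adaptive procedure has to test every interleaving.
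\end{abstract}

\section{Introduction}

Privacy properties of security protocols, such as anonymity, unlinkability and ballot secrecy, are commonly stated as trace equivalences in the applied pi calculus~\cite{AF01}. For a bounded number of sessions, they can be decided by symbolic execution~\cite{CCD11,CKR24}. One enumerates the interleavings of the protocol's actions, turns each of them into constraint systems, and hands these to a solver. The solver is expensive and the interleavings are exponentially many, so it matters to know which of them are really needed.

\paragraph{Related work.}
Baelde, Delaune and Hirschi~\cite{BDH17} address this problem for \emph{simple} processes, in which each sequential thread owns a channel. Their \emph{compression} executes blocks of inputs and outputs atomically. Their \emph{reduction} uses dependency constraints~\cite{MVB10} to keep one interleaving of blocks per permutation class. Their main theorem states that the resulting equivalence is trace equivalence. It extends to action-deterministic processes~\cite{BDH15}. Precise models of unlinkability are not action-deterministic, and the conclusion of~\cite{BDH17} asks whether this hypothesis can be dropped at a moderate loss.

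Two partial answers are known. The persistent and sleep sets of~\cite{BDH18} need no determinism, but bring smaller gains. Equivalence by session~\cite{CKR19} supports strong reductions for all processes, but it is finer than trace equivalence and reports false attacks.

\paragraph{Contributions.}
To check that $A$ is trace included in $B$, we select interleavings of $A$ according to the causal orders that $B$ may use to match them. An interleaving is a harder test when it is compatible with fewer of these orders, and only the hardest tests are needed. This leads to the following results.
\begin{enumerate}
\item The compressed and reduced equivalences coincide with trace equivalence for all processes and all equational theories (Corollary~\ref{cor:main}).
\item Both steps are optimal. Compression keeps the least possible number of symbolic interleavings, and reduction the least possible number of concrete ones, among selections that use the same information (Theorem~\ref{thm:opt}).
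\item The causal orders of $B$ can be discovered on demand (Theorem~\ref{thm:lazy}). The procedure starts with one interleaving per class, and departs from this only when it finds an execution that has no causality-preserving match. This never happens for equivalent action-deterministic processes.
\item One would like one interleaving per class to suffice in all cases. This is false, even for adaptive procedures and when $A$ is simple (Theorem~\ref{thm:worst}).
\end{enumerate}
We also determine when sessions that share their channels may be run block by block: roles may have two input/output exchanges, but not three. On a family where the technique of~\cite{BDH18} needs a Catalan number of symbolic traces, ours needs one. The results are theoretical, and we report no implementation.

\paragraph{Outline.}
Section~\ref{sec:model} sets up the model. Compression is the subject of Section~\ref{sec:comp} and reduction that of Section~\ref{sec:red}. Section~\ref{sec:opt} contains the lower bounds. In Section~\ref{sec:use} we give the lazy procedure and compute the semantics on several classes of processes. We compare with earlier work in Section~\ref{sec:rel} and conclude in Section~\ref{sec:concl}.

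\section{Model for security protocols}\label{sec:model}

We keep the terms and the attacker of~\cite{BDH17}, and enlarge the class of processes.

\subsection{Syntax}

Terms are built over a signature from private names, variables and handles $w$. They are compared modulo a theory $\E$ generated by equations without names. We fix a set $\Msg$ of ground terms that contains a public constant $\ok$. A ground term is \emph{valid} when each of its subterms is equal modulo $\E$ to a member of $\Msg$. A test $u=v$ \emph{succeeds} when $u$ and $v$ are valid and $u=_\E v$.

A \emph{frame} $\Phi$ maps finitely many handles to valid ground terms. A \emph{recipe} is a term built from handles and function symbols. The recipe $M$ \emph{yields} $t$ in $\Phi$ when $M\Phi$ is valid and $M\Phi=_\E t$.

Channels are constants, each of which is public or private. Processes are given by
\[
\begin{array}{rcl}
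P,Q &::=& 0 \;\mid\; (P\,|\,Q) \;\mid\; P+Q \;\mid\; \test{u=v}{P}{Q}\\
&\mid& \Out(c,u).P \;\mid\; \In(c,x).P \;\mid\; \In(c,x:u=v).P
\end{array}
\]
The last form is a \emph{guarded} input on a public channel. It accepts only messages that pass the test, as in calculi with pattern matching. An \emph{extended process} $(\mathcal P;\Phi)$ is a finite multiset of closed processes together with a frame. It is \emph{simple} when the members of $\mathcal P$ use no $|$, $+$ or guard, and each works on its own public channel. The \emph{skeleton} of a process is obtained by erasing all terms.

\subsection{Semantics}

Each rule rewrites one or two members of $\mathcal P$ and leaves the others unchanged. Below, $c$ is public and $d$ is private.
\[
\begin{array}{rcll}
P\,|\,Q &\xrightarrow{\tau}& P,\ Q\\
P_1+P_2 &\xrightarrow{\tau}& P_i & i\in\{1,2\}\\
\test{u=v}{P}{Q} &\xrightarrow{\tau}& P \text{ or } Q & \text{as the test succeeds or not}\\
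\Out(d,u).P,\ \In(d,x).Q &\xrightarrow{\tau}& P,\ Q\{x\mapsto u\} & u\text{ valid}\\
\Out(c,u).P &\xrightarrow{\Out(c,w)}& P & u\text{ valid, } w\text{ fresh; }\Phi\text{ gains }w\mapsto u\\
\In(c,x).P &\xrightarrow{\In(c,M)}& P\{x\mapsto t\} & t\text{ valid, } M\text{ yields }t\text{ in }\Phi
\end{array}
\]
A guarded input also requires its test to succeed when $x$ is replaced by $t$. An \emph{execution} is a finite sequence of transitions, and its \emph{trace} is the sequence of its actions other than $\tau$. It is \emph{complete} when it cannot be extended. Each transition removes a process constructor, so every execution extends to a complete one.

\subsection{Trace equivalence}

Two frames are \emph{statically equivalent}, written $\Phi\sim\Psi$, when they have the same domain and, for all recipes $M,N$ over this domain, the test $M\Phi=N\Phi$ succeeds if and only if $M\Psi=N\Psi$ does.

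\begin{definition}[trace equivalence]
A \emph{match} in $B$ of an execution of $A$ is an execution of $B$ with the same trace and a statically equivalent final frame. An execution without a match is an \emph{attack}. We write $A\sqsubseteq B$ when there is no attack, and $A\approx B$ when $A\sqsubseteq B$ and $B\sqsubseteq A$.
\end{definition}

\begin{example}\label{ex:run}
With empty frames and distinct names $n_1,n_2$, let
\[
A=\{\In(c,x).\Out(c,n_1),\ \In(c,y).\Out(c,n_2)\},\qquad
B=\{\In(c,x).\Out(c,n_1).\In(c,y).\Out(c,n_2)\}.
\]
These processes agree on all traces in which inputs and outputs alternate, but only $A$ can start with two inputs. Thus the compression of~\cite{BDH17} misses attacks as soon as two threads share a channel.
\end{example}

\subsection{Scenarios, schedules and runs}

Every process that appears in an execution of $A$ is an instance of a position in the syntax tree of $A$. A \emph{step} records the position reduced by a transition (two positions for a private communication) and the branch taken, if any.

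\begin{definition}[scenario, shape]
A \emph{scenario} $s$ of $A$ is the set of steps of a sequence of transitions from $A$ in which all conditions on terms are disregarded. Its \emph{causal order} is generated by putting one step before another when the second consumes a process produced by the first. The set $V$ of \emph{events} of $s$ consists of its public inputs and outputs. Each event $e$ has a \emph{label} $\ell(e)$ of the form $\In_c$ or $\Out_c$. The \emph{shape} $p$ of $s$ is the causal order restricted to $V$. A \emph{schedule} of $s$ is a total order $\sigma$ on $V$ with $p\subseteq\sigma$.
\end{definition}

Orders are strict, and we view them as sets of pairs. There are finitely many scenarios, and they depend only on the skeleton. We call $w_o$ the handle of an output $o$. If $\Phi_0$ is the initial frame, we let
\[
D(\sigma)=\{(o,e)\in\sigma \mid o\text{ output},\ e\text{ input}\},\qquad
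W_\sigma(e)=\dom(\Phi_0)\cup\{w_o\mid (o,e)\in D(\sigma)\}.
\]

The \emph{run} $r$ of an execution consists of its scenario and of the term $t_e$ sent or received at each event $e$. The run determines the final extended process, and hence whether the execution is complete. Up to the placement of $\tau$ steps, an execution is a triple $(r,\sigma,\theta)$, where $\sigma$ is its schedule and $\theta$ gives the recipe of each input. Runs play the part of the permutation classes of~\cite{BDH17}, as the following standard fact shows (compare~\cite{GR83}).

\begin{lemma}\label{lem:perm}
Let $r$ be a run with final frame $\Phi$, and $\sigma$ a schedule of its scenario. Assume that, for each input $e$, the recipe $\theta(e)$ is over $W_\sigma(e)$ and yields $t_e$ in $\Phi$. Then $(r,\sigma,\theta)$ is an execution.
\end{lemma}

\begin{proof}
The union of $\sigma$ and the causal order is acyclic. Indeed, a cycle would have to use a pair of $\sigma$, and its causal segments between events are pairs of $p\subseteq\sigma$, so it would give a cycle in $\sigma$. List the steps in an order that extends this union, and perform them in turn.

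By induction, each step finds the processes that it consumed in the original execution: they are initial or were produced by earlier steps, and no other step consumes them. Its side conditions depend only on these processes and on the received term, except for the condition on the recipe. That one holds because the handles of $W_\sigma(e)$ are already bound, to the same terms as in $\Phi$.
\end{proof}

We say that $\sigma$ is \emph{feasible} for $r$ when recipes as in Lemma~\ref{lem:perm} exist. The feasible schedules are thus exactly the schedules of the executions with run $r$.

\section{Compression based on causal shapes}\label{sec:comp}

Our first refinement selects schedules without looking at any term.

\subsection{Compressed semantics}

Consider an execution of $A$ with events $V$ and schedule $\sigma$. We identify the events of a match with $V$ through their positions in the trace. The shape of the match is then a partial order on $V$ contained in $\sigma$. It may well differ from $p$.

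\begin{definition}[profile]
A \emph{profile} $\Prof$ assigns to each scenario $s$ of $A$ a set $\Prof_s$ of partial orders on its events. The orders \emph{admitted} by a schedule $\sigma$ of $s$ are
\[
\Adm(\sigma)=\{q\in\Prof_s\mid q\subseteq\sigma\}.
\]
An \emph{$\Prof$-match} of an execution with shape $p$ and schedule $\sigma$ is a match whose shape is contained in $p$ or in a member of $\Adm(\sigma)$. The \emph{full profile} of $B$ assigns to $s$ all orders on its events that are isomorphic, as labelled orders, to the shape of a scenario of $B$.
\end{definition}

The full profile is computed from the two skeletons. When $\Prof$ contains it, every match is an $\Prof$-match. With the \emph{empty profile}, an $\Prof$-match is a match that adds no causality to $p$.

\begin{definition}[compressed schedule]
A schedule $\sigma'$ \emph{dominates} a schedule $\sigma$ of the same scenario when
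\[
\Adm(\sigma')\subseteq\Adm(\sigma)\quad\text{and}\quad D(\sigma')\supseteq D(\sigma).
\]
Two schedules are \emph{equivalent} when each dominates the other. A schedule is \emph{maximal} when it is equivalent to all the schedules that dominate it. Fix a total order on events. A schedule is \emph{compressed} when it is maximal and lexicographically least in its equivalence class.
\end{definition}

A dominating schedule gives less freedom to $B$ and more knowledge to the attacker. Domination is a preorder on a finite set, so every schedule is dominated by a compressed one.

\begin{example}\label{ex:comp}
In Example~\ref{ex:run}, the complete scenario of $A$ has shape $\{(i_1,o_1),(i_2,o_2)\}$ and six schedules. The full profile of $B$ consists of the total orders that start with an input and alternate. The schedules $\sigma_1=i_1o_1i_2o_2$ and $\sigma_2=i_2o_2i_1o_1$ admit only themselves, and both are compressed. The other four have $\Adm=D=\emptyset$. They form a single maximal class, represented by $\sigma_0=i_1i_2o_1o_2$, say.
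\end{example}

We write $A\sqsubseteq_\Prof B$ when every complete execution of $A$ has an $\Prof$-match. We write $A\sqsubseteq^c_\Prof B$ when this holds for those whose schedule is compressed.

\subsection{Soundness and completeness}

\begin{lemma}\label{lem:full}
For any profile, $A\sqsubseteq_\Prof B$ implies $A\sqsubseteq B$. The converse holds if $\Prof$ contains the full profile of $B$.
\end{lemma}

\begin{proof}
Extend a given execution to a complete one, and cut a match of the latter at the right length. Static equivalence is preserved when both frames are restricted to the same handles, so we obtain a match. The converse holds because every match is then an $\Prof$-match.
\end{proof}

The next lemma justifies both refinements.

\begin{lemma}\label{lem:transfer}
Let $(r,\sigma,\theta)$ and $(r,\sigma',\theta')$ be executions of $A$ with $\Adm(\sigma')\subseteq\Adm(\sigma)$. If the second has an $\Prof$-match, then so does the first.
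\end{lemma}

\begin{proof}
Let $\Phi$ be the final frame of $r$. Take an $\Prof$-match of the second execution, with shape $q_0$ and final frame $\Psi\sim\Phi$. The order $q_0$ is contained in $p$ or in a member of $\Adm(\sigma')\subseteq\Adm(\sigma)$. In both cases $q_0\subseteq\sigma$.

For an input $e$, the recipes $\theta(e)$ and $\theta'(e)$ both yield $t_e$ in $\Phi$. By static equivalence, $\theta(e)$ yields in $\Psi$ the term that $B$ received through $\theta'(e)$. Moreover $\theta(e)$ is over $W_\sigma(e)$. By Lemma~\ref{lem:perm}, $B$ can perform the run of the match with schedule $\sigma$ and recipes $\theta$. This execution still has frame $\Psi$ and shape $q_0$, so it is an $\Prof$-match of $(r,\sigma,\theta)$.
\end{proof}

\begin{theorem}\label{thm:comp}
For all $A$, $B$ and $\Prof$, we have $A\sqsubseteq_\Prof B$ if and only if $A\sqsubseteq^c_\Prof B$.
\end{theorem}

\begin{proof}
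One direction is immediate. For the other, let $(r,\sigma,\theta)$ be complete, and let $\sigma'$ be a compressed schedule that dominates $\sigma$. We have $W_\sigma(e)\subseteq W_{\sigma'}(e)$ for each input $e$, so $(r,\sigma',\theta)$ is a complete execution by Lemma~\ref{lem:perm}. It has an $\Prof$-match, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Reduction using dependency constraints}\label{sec:red}

Compression keeps a schedule whenever the attacker might need the outputs that it makes available. The second refinement discards the executions in which this need does not arise.

\subsection{Reduced semantics}

A pair $(s,\sigma)$ is a symbolic execution in the usual sense~\cite{Bau05,CCD13}. Its constraint system has a variable $x_e$ for each input. It records the tests and validity conditions of $s$, and requires $x_e$ to be deducible from $W_\sigma(e)$. Its solutions are the recipes $\theta$ of the executions with scenario $s$ and schedule $\sigma$. We only use this description of the solutions.

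We order the schedules of a scenario by letting $\sigma'\prec\sigma$ when $|\Adm(\sigma')|<|\Adm(\sigma)|$, with ties broken lexicographically.

\begin{definition}[dependency constraints]
For a schedule $\sigma'$, let
\[
\dep(\sigma')=\bigvee_{e\text{ input}} W_{\sigma'}(e)\nvdash x_e .
\]
An execution satisfies this constraint when, for some input $e$, no recipe over $W_{\sigma'}(e)$ yields $t_e$ in the final frame. To a compressed schedule $\sigma$ we attach
\[
\Deps(\sigma)=\{\dep(\sigma')\mid \sigma'\text{ compressed},\ \sigma'\prec\sigma,\ \Adm(\sigma')\subseteq\Adm(\sigma)\}.
\]
An execution is \emph{reduced} when its schedule $\sigma$ is compressed and it satisfies $\Deps(\sigma)$. We write $A\sqsubseteq^r_\Prof B$ when every complete reduced execution of $A$ has an $\Prof$-match.
\end{definition}

The constraint $\dep(\sigma')$ says that $\sigma'$ is not feasible for the run. Being reduced therefore depends only on $r$ and $\sigma$, and we speak of the \emph{reduced schedules of $r$}.

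\begin{example}
In Example~\ref{ex:comp}, $\Deps(\sigma_1)=\{\dep(\sigma_0)\}$. The schedule $\sigma_1$ is explored only for messages at $i_2$ that cannot be built without $n_1$. Likewise, $\sigma_2$ is explored only when $i_1$ needs $n_2$. All other complete runs are tested once, along $\sigma_0$, which reveals the attack.
\end{example}

\subsection{Soundness and completeness}

\begin{lemma}\label{lem:min}
Let $F$ be the set of feasible schedules of a run $r$. The map $\Adm$ is a bijection from the reduced schedules of $r$ onto the inclusion-minimal members of $\{\Adm(\sigma)\mid\sigma\in F\}$.
\end{lemma}

\begin{proof}
A schedule that dominates a feasible one is feasible. Hence each minimal member $X$ equals $\Adm(\sigma)$ for some compressed $\sigma\in F$. Let $\sigma_X$ be the $\prec$-least such schedule. If $\dep(\sigma')\in\Deps(\sigma_X)$ and $\sigma'\in F$, then $\Adm(\sigma')=X$ by minimality, which contradicts the choice of $\sigma_X$. So $\sigma_X$ is reduced.

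Conversely, let $\sigma$ be reduced, and choose a minimal $X\subseteq\Adm(\sigma)$. If $\sigma\neq\sigma_X$, then $\sigma_X\prec\sigma$: either $X$ is strictly smaller than $\Adm(\sigma)$, or the two are equal and $\sigma_X$ was chosen least. Then $\dep(\sigma_X)$ belongs to $\Deps(\sigma)$ and is violated. Hence $\sigma=\sigma_X$.
\end{proof}

\begin{theorem}\label{thm:red}
Let $r$ be a run of $A$. All executions with run $r$ have an $\Prof$-match if and only if the reduced ones do. Consequently, $A\sqsubseteq_\Prof B$ if and only if $A\sqsubseteq^r_\Prof B$.
\end{theorem}

\begin{proof}
Given $(r,\sigma,\theta)$, Lemma~\ref{lem:min} provides a reduced schedule $\sigma'$ of $r$ with $\Adm(\sigma')\subseteq\Adm(\sigma)$. Since $\sigma'$ is feasible, there is a reduced execution $(r,\sigma',\theta')$, and Lemma~\ref{lem:transfer} applies. The converse is immediate.
\end{proof}

Write $A\approx_c B$ when $\sqsubseteq^c$ holds in both directions, each time with the full profile of the matching process. Define $A\approx_r B$ in the same way from $\sqsubseteq^r$. Lemma~\ref{lem:full} and Theorems~\ref{thm:comp} and~\ref{thm:red} give our main result.

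\begin{corollary}\label{cor:main}
For any extended processes $A$ and $B$, any theory $\E$ and any set $\Msg$,
\[
A\approx B\iff A\approx_c B\iff A\approx_r B.
\]
\end{corollary}

\begin{remark}\label{rem:weak}
Testing more executions than the reduced ones is harmless, so a solver may weaken the constraints. Replacing $W_{\sigma'}(e)$ by $W_{\sigma'}(e)\cap W_\sigma(e)$ in $\Deps(\sigma)$ is such a weakening. It gives disjunctions of constraints of the kind used in~\cite{BDH17}.
\end{remark}

\begin{remark}
Finiteness of processes served only to extend executions to complete ones. If the word ``complete'' is dropped from the definitions, the same proofs apply to infinite syntax trees, and so to replicated processes through their unfoldings.
\end{remark}

\section{Optimality}\label{sec:opt}

In this section we assume that the theory has pairs and projections $\pi_1,\pi_2$ with the usual equations, that $\Msg$ contains the names and is closed under pairing, and that $\ok$ is not equal to a pair. The numerals $\num0=\ok$ and $\num{k+1}=\pair{\ok}{\num k}$ are then public, valid and distinct modulo $\E$.

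We state the lower bounds for inclusion. They carry over to equivalence, since $(P+Q;\Phi)\approx(Q;\Phi)$ holds if and only if $(P;\Phi)\sqsubseteq(Q;\Phi)$, and attacks in both problems have the same traces.

\subsection{No smaller selection is correct}

Fix a labelled set $V=\{1,\dots,m\}$ with $m\geq1$, an order $p$ on $V$, and a set $\Prof$ of orders on $V$. \emph{Data} $\delta$ consist of a frame $\Phi_0$ and a valid ground term $t_e$ for each event. Every run of shape $p$ provides data. Feasible and reduced schedules depend only on the data, so these notions make sense for any $\delta$.

For an event $e$ on channel $c$, let $\alpha_e$ be the prefix $\Out(c,\pair{\num e}{t_e})$ or $\In(c,x:x=\pair{\num e}{t_e})$, according to its label. For an order $q$ on a subset of $V$, let
\[
P_q=\prod_f\ \In(d_{e_1,f},z)\cdots\In(d_{e_k,f},z).\,\alpha_f.\prod_g\Out(d_{f,g},\ok).
\]
Here $f$ ranges over the domain of $q$, the $e_i$ are its immediate predecessors, $g$ ranges over its immediate successors, and the channels $d_{e,f}$ are private and distinct. The process $P_q$ performs the prefixes $\alpha_f$ with causal order $q$. For a schedule $\sigma$, define
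\[
A_\delta=(P_p;\Phi_0),\qquad
B_{\delta,\sigma}=\Bigl(\sum_{f\text{ maximal in }p}P_{p-f}\;+\;\sum_{q\in\Prof}\test{b_q=\ok}{P_q}{0}\;;\ \Phi_0\Bigr),
\]
where $p-f$ is the restriction of $p$ to $V\setminus\{f\}$, and $b_q$ is $\num1$ if $q\subseteq\sigma$ and $\ok$ otherwise.

The two skeletons depend neither on $\delta$ nor on $\sigma$. The shapes of $B_{\delta,\sigma}$ with $m$ events are exactly the members of $\Prof$. In particular, if $\Prof$ comes from the full profile of some process, then $B_{\delta,\sigma}$ has the same full profile on $V$.

\begin{lemma}\label{lem:gadget}
The process $A_\delta$ can perform all its events along $\sigma'$ if and only if $\sigma'$ is feasible for $\delta$. An execution of $A_\delta$ is an attack against $B_{\delta,\sigma}$ if and only if it performs all events, along a schedule $\sigma'$ with $\Adm(\sigma')\subseteq\Adm(\sigma)$.
\end{lemma}

\begin{proof}
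Numerals are public, and they can be added by pairing and removed by $\pi_2$ without losing validity. So $\pair{\num e}{t_e}$ is deducible from a set of tagged outputs and $\Phi_0$ exactly when $t_e$ is deducible from the untagged ones and $\Phi_0$. This gives the first claim.

An execution that omits an event omits some maximal event $f$ of $p$. It is then matched by $P_{p-f}$, with an identical frame.

Now consider an execution of all events along $\sigma'$. Only the summands $P_q$ with $q\in\Prof\setminus\Adm(\sigma)$ can match it. Such a summand does match it, with an identical frame, if $q\subseteq\sigma'$. Conversely, suppose that $P_q$ matches it and performs $\alpha_{h(e)}$ where $A_\delta$ performs $\alpha_e$. For an output $e$, the test $\pi_1(w_e)=\num e$ forces $h(e)=e$. The two frames are therefore identical, and the recipes yield the same messages in both. For an input $e$, the guard then forces $h(e)=e$. Hence $q\subseteq\sigma'$. Thus a match exists exactly when $\Adm(\sigma')\not\subseteq\Adm(\sigma)$.
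\end{proof}

\begin{theorem}\label{thm:opt}
Let $p$ and $\Prof$ be arbitrary.
\begin{enumerate}
\item Let $T$ be a set of schedules that contains the schedule of an attack for all $\delta,\sigma$ with $A_\delta\not\sqsubseteq B_{\delta,\sigma}$. Then $|T|$ is at least the number of compressed schedules.
\item Fix $\delta$. Let $T$ be a set of executions of $A_\delta$ that contains an attack for all $\sigma$ with $A_\delta\not\sqsubseteq B_{\delta,\sigma}$. Then $|T|$ is at least the number of reduced schedules of $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\sigma$ be compressed. Choose $\Phi_0$ empty and distinct names $t_o$ for the outputs. For an input $e$, let $t_e$ be the tuple of the $t_o$ with $(o,e)\in D(\sigma)$, or $\ok$ if there is none. A name $n$ is not deducible from a frame in which it does not occur: otherwise, replacing $n$ by $\num0$ and by $\num1$ in $M\Phi=_\E n$ would give $\num0=_\E\num1$. So $\sigma'$ is feasible exactly when $D(\sigma')\supseteq D(\sigma)$.

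By Lemma~\ref{lem:gadget}, the schedules of the attacks against $B_{\delta,\sigma}$ are exactly those that dominate $\sigma$. Since $\sigma$ is maximal, they form its equivalence class. Thus $T$ meets the class of each compressed schedule, and these classes are disjoint.

(2) Let $\sigma$ be reduced for $\delta$. By Lemma~\ref{lem:min}, $\Adm(\sigma)$ is minimal among feasible schedules. By Lemma~\ref{lem:gadget}, there are attacks against $B_{\delta,\sigma}$, and their schedules $\sigma'$ all satisfy $\Adm(\sigma')=\Adm(\sigma)$. As $\Adm$ is injective on reduced schedules, these sets of attacks are pairwise disjoint, and $T$ meets each of them.
\end{proof}

Hence no correct rule that selects schedules from the shape and the profile keeps fewer than compression. No correct rule that also sees all the messages of the run keeps fewer than reduction.

\begin{remark}
The construction often fits in the calculus of~\cite{BDH18}, which has neither private channels nor guards. If $p$ and the members of $\Prof$ are forests, the prefixes can be nested, and private channels are not needed. If their maximal events are all outputs, each guard can be replaced by a conditional placed after the input. Indeed, an execution of $m$ events must then pass all these conditionals, and shorter executions are still matched by some $P_{p-f}$.
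\end{remark}

\subsection{Some loss is unavoidable}

Theorem~\ref{thm:opt} concerns selections made in advance. One might hope that a procedure which learns from the matches it finds could always do with one schedule per run. In the worst case it can discard nothing. Let
\[
A_n=(\{\In(c_i,x).\Out(c_i,\ok)\mid 1\leq i\leq n\};\emptyset).
\]
This process is simple. Its complete scenario has $(2n)!/2^n$ schedules, all of which are feasible for every complete run.

\begin{theorem}\label{thm:worst}
There is a process $B_n(t)$ of size polynomial in $n$, with a term $t$ as a parameter, such that $A_n\sqsubseteq B_n(\ok)$ and the following holds. For each schedule $\sigma$ of the complete scenario, there is a term $t_\sigma$ with $A_n\not\sqsubseteq B_n(t_\sigma)$, although every execution of $A_n$ with a schedule other than $\sigma$ has matches of the same shapes in $B_n(t_\sigma)$ as in $B_n(\ok)$.
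\end{theorem}

\begin{proof}
Let $\beta_1,\dots,\beta_{2n}$ be the prefixes of $A_n$. With private channels $d_j$ and an empty frame, let $B_n(t)$ be
\[
\Out(d_0,\ok)\ \Big|\ \prod_{j=1}^{2n}\In(d_{j-1},y).\sum_{k=1}^{2n}\test{\pair{\num k}{y}=t}{0}{\beta_k.\Out(d_j,\pair{\num k}{y})}.
\]
Encode words over $\{1,\dots,2n\}$ by $h(\epsilon)=\ok$ and $h(uk)=\pair{\num k}{h(u)}$. This encoding is injective modulo $\E$. The $j$th visible action of $B_n(t)$ is performed by the $j$th component of the product, after it has received the code of the preceding actions. So the shape of a match is always the total order of its trace.

If $t=\ok$, no conditional succeeds. Then $B_n(t)$ performs every sequence of at most $2n$ prefixes, and all its outputs are $\ok$, as in $A_n$. If $t=h(\sigma)$, it performs the same sequences except $\sigma$. We take $t_\sigma=h(\sigma)$.
\end{proof}

Consider a correct procedure that knows $A_n$ and the skeleton of $B_n$, and that obtains the shapes of all matches along each schedule it tries. It cannot accept $A_n\sqsubseteq B_n(\ok)$ before it has tried all $(2n)!/2^n$ schedules, since it would otherwise accept some $B_n(t_\sigma)$ too.

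Computing the optimal selection also has a cost, although it involves no terms.

\begin{proposition}\label{prop:hard}
Given $p$, a list $\Prof$ of orders and a schedule $\sigma$, deciding whether $\sigma$ is maximal is coNP-complete.
\end{proposition}

\begin{proof}
A strictly dominating schedule is a certificate of non-maximality. For hardness, take a CNF formula $\varphi$ without tautological clauses, and a new variable $z$. Use two outputs $a_x,b_x$ for each variable $x$, including $z$, and let $p$ be empty. A schedule makes $x$ true when $a_x$ precedes $b_x$.

For a clause $C$, let $q_C$ order the pair of each variable of $C$ so as to falsify its literal. A schedule admits $q_C$ exactly when it falsifies $C$. Let $\Prof$ consist of $q_{\neg z}$ and of the $q_{C\vee z}$ for $C\in\varphi$, and let $\sigma$ make $z$ true. Then $\Adm(\sigma)=\{q_{\neg z}\}$, and $D$ is always empty. So $\sigma$ is not maximal exactly when some schedule admits nothing, that is, when $\varphi$ is satisfiable.
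\end{proof}

\section{Integration in a decision procedure}\label{sec:use}

\subsection{Building the profile lazily}

The full profile may contain many orders that no match needs. We therefore start from the empty profile and let counterexamples enlarge it.

We assume a solver for symbolic inclusion, the problem at the core of the tools of~\cite{CCD11,CKR24}. It takes a symbolic execution of $A$ and finitely many symbolic executions of $B$ with the same labels. It either confirms that each solution of the former is matched by one of the latter, or returns a solution that is not. For each scenario $s$ of $A$, set $\Prof_s=\emptyset$ and repeat the following round.
\begin{enumerate}
\item Check that all complete reduced executions of $s$ have an $\Prof$-match. If so, $s$ is done.
\item Otherwise, take an execution with no $\Prof$-match. If it has no match at all, report an attack. If it has a match, add the shape of that match to $\Prof_s$.
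\end{enumerate}
The procedure accepts when all scenarios are done. It remains correct if step~1 checks more executions, as in Remark~\ref{rem:weak}.

\begin{theorem}\label{thm:lazy}
The procedure terminates and decides $A\sqsubseteq B$. Moreover:
\begin{enumerate}
\item in every round, there are at most as many compressed schedules, and at most as many reduced schedules of each run, as with the full profile;
\item when $|\Prof_s|=k$, each run of $s$ has at most $\binom{k}{\lfloor k/2\rfloor}$ reduced schedules;
\item if every execution of $A$ has a match whose shape is contained in its own, then each scenario takes one round, with exactly one reduced schedule per run.
\end{enumerate}
\end{theorem}

\begin{proof}
The shape added in step~2 is contained in the schedule of the execution. It is therefore new, or else the match would have been an $\Prof$-match. It belongs to the full profile, which is finite, so the procedure terminates. A reported attack is genuine, and acceptance is correct by Theorem~\ref{thm:red} and Lemma~\ref{lem:full}.

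(1) Domination for the full profile implies domination for $\Prof$. Take a maximal class for $\Prof$ and a schedule in it. Above this schedule lies a maximal class for the full profile, which must be contained in the first class. So there are at least as many maximal classes for the full profile. By Lemma~\ref{lem:min}, the same argument applies to reduced schedules, using the preorder $\Adm(\sigma')\subseteq\Adm(\sigma)$ on the feasible schedules of a run.

(2) By Lemma~\ref{lem:min}, the reduced schedules of a run correspond to an antichain of subsets of $\Prof_s$. Sperner's theorem~\cite{Spe28} bounds the size of an antichain of subsets of a $k$-set by $\binom{k}{\lfloor k/2\rfloor}$.

(3) Step~1 succeeds with the empty profile. The only value of $\Adm$ is then $\emptyset$, and Lemma~\ref{lem:min} gives one reduced schedule per run.
\end{proof}

\subsection{Action-deterministic and simple processes}

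Following~\cite{BDH15}, an extended process is \emph{action-deterministic} if it has no choice, guard or private channel, and never reaches a state in which two processes can perform visible actions with the same label. Simple processes are action-deterministic. The next statement is essentially the symmetry lemma for annotated traces of~\cite{BDH15}. We prove it in our setting.

\begin{proposition}\label{prop:det}
If $A\approx B$ and both are action-deterministic, then every match has the shape of the execution that it matches. Hence action-deterministic processes are trace equivalent if and only if $\sqsubseteq^r$ holds in both directions for the empty profile.
\end{proposition}

\begin{proof}
Shapes are forests. We may perform all $\tau$ steps as early as possible, and by induction the trace then determines the execution modulo $\E$. Say that a label $a$ is \emph{enabled} at position $i$ of a trace if the first $i-1$ actions can be followed by an action labelled $a$. Since $A\approx B$, this notion is the same for both processes.

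Let $e$ have label $a$ and position $j$, and let $i_0$ be the position of its parent, or $0$ if it has none. For $i_0<i<j$, the process that performs $e$ is ready at position $i$. So $a$ is enabled at $i$, and by action-determinism the $i$th action is not labelled $a$. These two properties cannot both hold at $i_0>0$. Otherwise a process ready for $a$ would survive the parent of $e$, and would coexist with the one that performs $e$.

Thus $i_0$ is the last position before $j$ at which $a$ is not enabled or is performed, and $0$ if there is none. This description is the same for $A$ and $B$, so the shapes agree. The second claim follows from Theorem~\ref{thm:red} and Lemma~\ref{lem:full}.
\end{proof}

A \emph{block} is a non-empty sequence of inputs followed by a non-empty sequence of outputs.

\begin{proposition}\label{prop:simple}
Let $p$ be a disjoint union of chains, each of which is a concatenation of blocks. For the empty profile, the compressed schedules are exactly the interleavings of whole blocks. The reduced schedule of a run is the lexicographically least feasible one among them.
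\end{proposition}

\begin{proof}
Given $\sigma$, let $\hat\sigma$ list whole blocks in the order of their first outputs in $\sigma$. Suppose that an output of a block $b$ precedes an input of a block $b'$ in $\sigma$. Then the first output of $b$ precedes that of $b'$. Hence $\hat\sigma$ is a schedule and $D(\hat\sigma)\supseteq D(\sigma)$.

Conversely, let $\hat\sigma$ be an interleaving of whole blocks, and let $D(\sigma')\supseteq D(\hat\sigma)$. In $\sigma'$, the last output of each block precedes the first input of the next block of $\hat\sigma$, so $\sigma'=\hat\sigma$. This proves the first claim. The second follows because $\prec$ is here the lexicographic order.
\end{proof}

On such runs of simple processes we thus recover the blocks and the lexicographic representatives of~\cite{BDH17}.

\subsection{Sessions that share their channels}

Models of unlinkability run several sessions of a role on the same channels. A \emph{role with $k$ exchanges} is a word $a_1b_1\cdots a_kb_k$ of input labels $a_j$ and output labels $b_j$. Fix some roles, with no label occurring twice in them. A \emph{session order} is a disjoint union of chains, each labelled by a prefix of a role.

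\begin{proposition}\label{prop:sessions}
Let $p$ and the members of $\Prof_s$ be session orders, and assume that all chains of $p$ end with an output.
\begin{enumerate}
\item If each role has at most two exchanges, every compressed schedule is an interleaving of whole blocks.
\item If each role has one exchange, every run has a single reduced schedule.
\item Statement~(1) fails for three sessions of a role with three exchanges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $\sigma$, date the first block of each chain by the position of its output, and the second block by the position of its input. Let $\hat\sigma$ list whole blocks by date. If the output of one block precedes the input of another in $\sigma$, their dates are in the same order. So $\hat\sigma$ is a schedule and $D(\hat\sigma)\supseteq D(\sigma)$.

Let $q\in\Adm(\hat\sigma)$. In $q$, the events labelled $b_j$ have distinct immediate predecessors, labelled $a_j$. These two labels alternate in $\hat\sigma$. By induction along $\hat\sigma$, the predecessor of each output is therefore the input of its own block, and this pair belongs to $\sigma$. Every other pair of consecutive events in $q$ goes from the output of a first block to the input of a second block. These two events are the dates of their blocks, so the pair also belongs to $\sigma$. Thus $q\subseteq\sigma$, and $\hat\sigma$ dominates $\sigma$. If $\sigma$ is maximal, then $D(\sigma)=D(\hat\sigma)$, and $\sigma=\hat\sigma$ as in Proposition~\ref{prop:simple}.

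(2) By the same induction, an interleaving of whole blocks admits no order of $\Prof_s$ other than $p$. So $\Adm$ is constant on compressed schedules, and Lemma~\ref{lem:min} applies.

(3) Write $I,J,K$ for first, second and third blocks. Let $p$ have the chains $I_1$, $I_2J_2$ and $I_3J_3K_3$. Let $\Prof_s$ consist of all session orders, which is the full profile of three copies of the role. Consider
\[
\sigma=I_3\;J_3\;I_2\;\mathrm{in}(J_2)\;I_1\;K_3\;\mathrm{out}(J_2).
\]
Let $\sigma'$ be an interleaving of whole blocks with $D(\sigma')\supseteq D(\sigma)$, so that $I_1$ precedes $K_3$. If $I_1$ precedes $J_2$, then $\sigma'$ admits the chains $I_1J_2$, $I_2$, $I_3J_3K_3$. Otherwise $J_2$ precedes $K_3$, and $\sigma'$ admits $I_1$, $I_2J_2K_3$, $I_3J_3$. Neither order is admitted by $\sigma$. So a compressed schedule that dominates $\sigma$ is not an interleaving of whole blocks.
\end{proof}

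In case~(3), the proof of Theorem~\ref{thm:opt}(1), applied to this $\sigma$, gives processes for which an attack exists and every attack splits a block.

\begin{example}\label{ex:catalan}
Compare $n$ copies of $\In(c,x).\Out(c,x)$ with themselves, using the full profile. By Proposition~\ref{prop:sessions}, all compressed schedules of complete executions have the same sequence of labels, $(\In_c\Out_c)^n$.

The technique of~\cite{BDH18} works on a transition system whose states gather all configurations reached by a trace, and it reaches every final state of that system~\cite[Propositions~1 and~2]{BDH18}. Send $n$ distinct numerals, and let $h_j$ be the number of inputs before the $j$th output. Across the configurations of the final state, the first $j$ handles take exactly $h_j$ values. Indeed, they can only hold one of the first $h_j$ messages, and any of these can be returned by the $j$th output at the latest. The final state thus determines the sequence of labels. So that technique must explore all $\frac1{n+1}\binom{2n}{n}$ such sequences.
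\end{example}

\subsection{Compression on the fly}

A coarser profile avoids the cost shown in Proposition~\ref{prop:hard}. Let $G$ be a relation on labels that contains $(\ell(e),\ell(f))$ whenever $e$ is an immediate predecessor of $f$ in a shape of $B$. Without private channels, $G$ can be read off the syntax, by relating each prefix to those directly beneath it. Let $\Prof^G$ consist of all orders whose immediate-predecessor pairs are labelled in $G$. It contains the full profile, so Lemma~\ref{lem:full} and Theorems~\ref{thm:comp} and~\ref{thm:red} apply.

Let $K$ be the union of $G^{-1}$ and of all pairs made of an output label followed by an input label. Let $H(\sigma)$ be the transitive closure of $p\cup\{(e,f)\in\sigma\mid(\ell(e),\ell(f))\in K\}$.

\begin{proposition}
For the profile $\Prof^G$, a schedule $\sigma$ is compressed if and only if
\begin{enumerate}
\item every $(e,f)\in\sigma$ with $(\ell(f),\ell(e))\in K$ belongs to $H(\sigma)$, and
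\item $\sigma$ is the lexicographically least linear extension of $H(\sigma)$.
\end{enumerate}
Both conditions can be checked in polynomial time, and they are inherited by prefixes.
\end{proposition}

\begin{proof}
The profile contains every order made of a single pair labelled in $G$, and each of its members is generated by such pairs. Hence $\Adm(\sigma')\subseteq\Adm(\sigma)$ if and only if every $G$-labelled pair of $\sigma'$ belongs to $\sigma$. It follows that $\sigma'$ dominates $\sigma$ exactly when it contains all $K$-labelled pairs of $\sigma$. The schedules that dominate $\sigma$ are thus the linear extensions of $H(\sigma)$.

In turn, $\sigma$ dominates $\sigma'$ exactly when $\sigma'$ reverses none of the pairs listed in~(1). A pair of $\sigma$ is reversed by some linear extension of $H(\sigma)$ if and only if it lies outside $H(\sigma)$. So (1) expresses maximality, and (2) then selects the representative of the class.

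The least linear extension is obtained by repeatedly taking the least available event, so both checks are polynomial. Paths in $H(\sigma)$ move forward in $\sigma$. Hence $H$ of a prefix is the restriction of $H(\sigma)$, and both conditions pass to prefixes.
\end{proof}

A forward exploration can therefore drop a prefix as soon as it fails one of these tests. By Theorem~\ref{thm:opt}, the selection is optimal when $G$ is all that is known about $B$.

\section{Related Work}\label{sec:rel}

\subsection{Classical POR}

Optimal dynamic partial order reduction~\cite{AAJS14} explores one execution per Mazurkiewicz class in order to check reachability. Inclusion is different, since a second process has to match each interleaving, and may use a different causal order each time. Reductions based on semi-commutations~\cite{CL87,FV20} are close to the profile $\Prof^G$. The soundness of atomic blocks relative to a given commutativity relation is studied in~\cite{EFK26}, by arguments akin to the one in Proposition~\ref{prop:sessions}(3). A general profile is finer than a commutativity relation: in Proposition~\ref{prop:sessions}(2), it lets us permute blocks with identical labels.

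Several of our ingredients are classical. Shapes are pomsets~\cite{Pra86}, and the containment problem for their sets of linearisations is studied in~\cite{FKL93}. Keeping only minimal sets of matching candidates is the principle of antichain algorithms for automata~\cite{DDHR06}, which we apply to sets of causal orders. The lazy procedure follows the pattern of counterexample-guided refinement~\cite{CGJLV00}.

\subsection{Security applications}

The division into compression and reduction comes from~\cite{BDH17,BDH15}, and dependency constraints go back to~\cite{MVB10}. Our contribution is to define both steps without determinism and to prove matching lower bounds. One optimisation of~\cite{BDH17} is not reproduced here: for simple processes, it suffices to consider traces with at most one block that has no output, whereas we consider complete runs. That optimisation chooses among runs, while Theorems~\ref{thm:red} and~\ref{thm:opt} concern the schedules of each run.

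The closest work on trace equivalence without determinism is~\cite{BDH18}. It preserves all final states of a determinised system, which Example~\ref{ex:catalan} shows to be exponentially more than is needed. Our results also cover private channels.

Equivalence by session~\cite{CKR19} pairs the sessions of the two processes. It plays a role similar to our empty profile, and we owe to it the idea of obtaining strong reductions by restricting matches. Adding shapes to the profile removes the false attacks that such a restriction causes, at a cost bounded by Theorem~\ref{thm:lazy}. The symmetry reductions of~\cite{CKR19} identify different runs, and are not covered by our lower bounds.

\section{Conclusion}\label{sec:concl}

Compression and reduction can be defined for arbitrary processes so that they characterise trace equivalence. The number of interleavings needed for a run is governed by the causal orders that the matching process may use: it is the number of minimal sets of such orders admitted by feasible schedules. This number is one when matches preserve causality, and in the worst case no interleaving can be spared.

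Our optimality theorem is relative to the information used, namely the shape, the profile and the messages of a run. A method that inspects the terms of the matching process, or that relates different runs, may do better on particular inputs. We do not know whether the lazy procedure can be made to use a nearly minimal number of rounds. Its practical value remains to be measured by an implementation.

\end{document}
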